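# The Larson–Sweedler theorem with a single one-sided faithfulness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known infinite-dimensional Larson–Sweedler theorems impose faithfulness conditions on both a left and a right integral. We show that one-sided faithfulness of one integral suffices, and that the other integral need only be non-zero. We also construct a bialgebra that has a faithful left integral but is not a Hopf algebra, so the second integral cannot be omitted. In contrast, in the dual theorem a single faithful left cointegral suffices for algebras with local units.

## 1. Setting and results

Let $A\neq0$ be an algebra with non-degenerate product over an arbitrary field $\mathbb F$. Let $\Delta:A\to M(A\otimes A)$ be a homomorphism. Its canonical maps are
$$T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(c\otimes a)=(c\otimes 1)\Delta(a),$$
$$T_3(a\otimes b)=(1\otimes b)\Delta(a),\qquad T_4(c\otimes a)=\Delta(a)(c\otimes 1).$$
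We call $\Delta$ a *half-regular coproduct* if $T_1$ and $T_4$ take values in $A\otimes A$ and coassociativity holds in the form
$$(T_4\otimes\iota)(\iota\otimes T_1)=(\iota\otimes T_1)(T_4\otimes\iota).\tag{1}$$
It is *regular* if $T_2$ and $T_3$ also take values in $A\otimes A$. In that case (1) is equivalent to the form of coassociativity used in [VDW]; see [VD24a, §1]. The pair $(A,\Delta)$ is a *regular multiplier Hopf algebra* if, in addition, all four maps are bijections of $A\otimes A$. For unital $A$, this means a Hopf algebra with bijective antipode [VD94].

The *left leg* of $\Delta$ is the smallest subspace $X$ with $T_1(A\otimes A)\subseteq X\otimes A$. The right leg is defined in the same way using $T_4$, and $\Delta$ is *full* if both legs equal $A$.

A *left integral* $\varphi$ and a *right integral* $\psi$ are **non-zero** linear functionals satisfying
$$(\iota\otimes\varphi)T_4(c\otimes a)=\varphi(a)c,\qquad(\psi\otimes\iota)T_1(a\otimes b)=\psi(a)b.$$
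A functional $\theta$ is *left faithful* if $\theta(aA)=0$ implies $a=0$. It is *right faithful* if $\theta(Aa)=0$ implies $a=0$, and *faithful* if both conditions hold.

### Previous results

Larson and Sweedler [LS] proved, in dual form, that a finite-dimensional bialgebra with a faithful left integral is a Hopf algebra. The infinite-dimensional results, stated over $\mathbb C$, are as follows.

* Van Daele and Wang [VDW, Theorem 2.3] proved that a full regular coproduct with a faithful left integral and a faithful right integral gives a regular multiplier Hopf algebra. Their dual theorem [VDW, Theorem 4.9] assumes a faithful left cointegral and a faithful right cointegral.
* Kahng and Van Daele [KVD, Theorem 2.14] proved a version for weak multiplier Hopf algebras. It assumes a faithful set of left integrals and a faithful set of right integrals.
* Van Daele [VD24a] removed fullness from the theorem of [VDW]. Together with [VD24b], that work also weakens regularity to half-regularity.

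To my knowledge, the last result is the strongest previously known for multiplier Hopf algebras. It imposes faithfulness conditions on both integrals and uses both sides of faithfulness. Left faithfulness controls the ranges of $T_1$ and $T_4$, while right faithfulness gives their injectivity.

### New results

**Theorem A.** *Let $\Delta$ be a half-regular coproduct with a left integral and a right integral. If one of these integrals is left faithful, then $(A,\Delta)$ is a regular multiplier Hopf algebra.*

*More generally, it suffices that no $a\ne0$ satisfies $\theta(aA)=0$ for all left and all right integrals $\theta$. If $\Delta$ is regular, the corresponding right faithfulness conditions also suffice.*

The theorem of [VDW] assumes that all four maps
$$a\mapsto\varphi(a\,\cdot),\qquad a\mapsto\varphi(\cdot\,a),\qquad a\mapsto\psi(a\,\cdot),\qquad a\mapsto\psi(\cdot\,a)$$
are injective. By Theorem A, any one of these conditions is enough, and fullness is not needed. The main new point is that the injectivity of $T_1$ and $T_4$ follows from *left* faithfulness.

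Van Daele and Wang call the second integral "the price we have to pay" for leaving finite dimensions. The next theorem shows that it is needed even for ordinary bialgebras, whose coproducts are always full and regular.

**Theorem B.** *Over every field there is a bialgebra on four generators that has a faithful left integral $\varphi$ with $\varphi(1)=1$, but is not a Hopf algebra or a multiplier Hopf algebra.*

Theorem A also yields two results that assume no right integral or right cointegral.

**Theorem C.** *Let $\Delta$ be regular, with left leg $A$. Suppose there is a faithful left integral and every left integral is a scalar multiple of it. Then $(A,\Delta)$ is a regular multiplier Hopf algebra.*

Following [VDW], a *left cointegral* is an element $h\neq0$ with $\Delta(a)(1\otimes h)=a\otimes h$ for all $a$. It is *faithful* if both legs of $\Delta(h)$ equal $A$. We say that $A$ has *left local units* if for any $d_1,\dots,d_n\in A$ there is $e\in A$ with $ed_i=d_i$ for all $i$.

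**Theorem D.** *Let $A$ have left local units and let $\Delta$ be half-regular. If there is a faithful left cointegral, then $(A,\Delta)$ is a regular multiplier Hopf algebra.*

The extra hypotheses in Theorems C and D are necessary for the conclusion. In a regular multiplier Hopf algebra, left integrals are unique up to a scalar [VD98, Theorem 3.7] and local units exist [VD24b, §4].

We do not treat weak multiplier Hopf algebras, or coproducts for which only $T_1$ and $T_2$ are assumed to take values in $A\otimes A$.

## 2. Preliminaries

Throughout, $\Delta$ is half-regular and all sums are finite. We often use non-degeneracy to cancel a factor: if $z(c\otimes1)=0$ for all $c$, then $z=0$.

"By symmetry" means replacing $\Delta$ by the flipped coproduct. This exchanges $T_1$ with $T_4$, up to flips, and exchanges left with right integrals. It **preserves** left faithfulness, because the product is unchanged.

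For a functional $\omega$ and $b\in A$, put $\omega_b=\omega(\cdot\,b)$. The span $D$ of these functionals separates the points of $A$. Define elements of $A$ by
$$\omega_b\triangleright a=(\iota\otimes\omega)T_1(a\otimes b),\qquad a\triangleleft\omega_b=(\omega\otimes\iota)T_4(b\otimes a).$$
For $f=\omega_b$ we have
$$(f\triangleright a)c=(\iota\otimes f)T_4(c\otimes a),\qquad (a\triangleleft f)c=(f\otimes\iota)T_1(a\otimes c).$$
Hence both elements depend only on $f$ and $a$, and the definitions extend linearly to all $f\in D$. The left and right legs of $\Delta(a)$ are $D\triangleright a$ and $a\triangleleft D$.

For $f,g\in D$ we have
$$f(g\triangleright a)=g(a\triangleleft f),\tag{2}$$
$$T_4\big(c\otimes(f\triangleright a)\big)=\sum_k c_k\otimes (f\triangleright a_k)\quad\text{if }\ T_4(c\otimes a)=\sum_k c_k\otimes a_k,\tag{3}$$
$$(f\triangleright a)\triangleleft g=f\triangleright(a\triangleleft g).\tag{4}$$
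Formula (2) follows from the definitions. Applying a functional to the third leg of (1) gives (3), and applying a functional to the first leg of (3) gives (4).

Given a left integral $\varphi$ or a right integral $\psi$, we write
$$L(w,q)=\varphi_q\triangleright w=(\iota\otimes\varphi)\big(\Delta(w)(1\otimes q)\big),$$
$$R(p,x)=p\triangleleft\psi_x=(\psi\otimes\iota)\big(\Delta(p)(x\otimes 1)\big).$$
The following lemma is [VDW, Lemma 2.6] in this notation. It needs no faithfulness.

**Lemma 1.** *If $T_4(b\otimes q)=\sum_j b_j\otimes q_j$, then*
$$T_1\Big(\sum_j L(w,q_j)\otimes b_j\Big)=L(w,q)\otimes b.\tag{L}$$
*If $T_1(x\otimes c)=\sum_j x_j\otimes c_j$, then*
$$T_4\Big(\sum_j c_j\otimes R(p,x_j)\Big)=c\otimes R(p,x).\tag{R}$$

*Proof.* Write $T_4(c\otimes w)=\sum_k c_k\otimes w_k$. Multiply the left side of (L) on the right by $c\otimes1$. By (3) and left invariance, the result is
$$\begin{aligned}\sum_{j,k}c_k\otimes L(w_k,q_j)b_j&=\sum_k c_k\otimes(\iota\otimes\varphi)\big(\Delta(w_kq)(b\otimes1)\big)\\&=\sum_k\varphi(w_kq)\,c_k\otimes b=L(w,q)c\otimes b.\end{aligned}$$
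Cancelling $c$ gives (L). Formula (R) follows by symmetry. ∎

## 3. Proof of Theorem A

Fix a left integral $\varphi$ and a right integral $\psi$.

### Step 1. Faithfulness passes between integrals

For a functional $\theta$, let $N(\theta)$ be the right ideal $\{a:\theta(aA)=0\}$.

**Lemma 2.** *For every left integral $\varphi$ and every right integral $\psi$, we have $N(\varphi)=N(\psi)$.*

*Proof.* Since $\psi(L(w,q))=\psi(w)\varphi(q)$, we can choose $v=L(w,q)$ with $\psi(v)=1$. Let $a\in N(\psi)$ and $d\in A$. By (L), we can write $v\otimes d=\sum_i\Delta(p_i)(1\otimes d_i)$. Then
$$R(a,v)d=(\psi\otimes\iota)\big(\Delta(a)(v\otimes d)\big)=\sum_i\psi(ap_i)d_i=0.$$
Thus $R(a,v)=0$, and so $\varphi(a)=\varphi(a)\psi(v)=\varphi(R(a,v))=0$.

We have shown that $\varphi$ vanishes on the right ideal $N(\psi)$. Hence $N(\psi)\subseteq N(\varphi)$, and the reverse inclusion follows by symmetry. ∎

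It follows that $N(\theta)$ is the same for all left and right integrals $\theta$. Under either left faithfulness hypothesis of Theorem A, **both $\varphi$ and $\psi$ are therefore left faithful**. We assume this in Steps 2–6.

The functionals $\varphi_r$, $r\in A$, then form a vector space that separates points. So every functional on a finite-dimensional subspace of $A$ is the restriction of some $\varphi_r$, and likewise of some $\psi_r$.

### Step 2. The ranges of $T_1$ and $T_4$

Let $V$ be the span of all $L(w,q)$, and let $W$ be the span of all $R(p,x)$. Part (a) below uses the argument of [VDW, Lemma 2.7].

**Lemma 3.**

(a) *$T_1(A\otimes A)=V\otimes A=T_1(V\otimes A)$, and $T_4(A\otimes A)=A\otimes W$.*

(b) *For each $x\in A$ there is $v\in V$ with $\psi_x=\psi_v$. In particular, $R(p,x)=R(p,v)$ for all $p$.*

*Proof.* (a) Write $T_1(a\otimes b)=\sum_j a_j\otimes b_j$ with the $b_j$ linearly independent. For each $j$, a suitable $r$ gives
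$$a_j=(\iota\otimes\varphi_r)T_1(a\otimes b)=L(a,br)\in V.$$
So $T_1(A\otimes A)\subseteq V\otimes A$. By (L), $V\otimes A\subseteq T_1(V\otimes A)$. This proves the statement about $T_1$, using only $\varphi$. The statement about $T_4$ follows by symmetry.

(b) Choose $d$ with $\varphi(d)=1$. By (a), $T_1(x\otimes d)=\sum_iT_1(v_i\otimes d_i)$ with $v_i\in V$. Multiply on the left by $\Delta(a)$ and apply $\psi\otimes\varphi$. This gives $\psi(ax)=\sum_i\psi(av_i)\varphi(d_i)$ for all $a$. Take $v=\sum_i\varphi(d_i)v_i$. ∎

### Step 3. The key lemma

The next lemma replaces right faithfulness. It is modelled on the proof that a monoid in which every element has a right inverse is a group, where one takes a right inverse of a right inverse. Here that step consists of writing the second argument of $R$ as a value of $L$.

**Lemma 4.** *Suppose that $\sum_iR(p_i,x_i)=0$, with $p_i\in A$ and $x_i\in V$.*

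(a) *We have $\sum_i\psi(p_ix_i)=0$.*

(b) *Suppose also that there are a functional $\varepsilon$ and an element $e$ with $(\varepsilon\otimes\iota)T_4(e\otimes a)=a$ for all $a$. Then*
$$\sum_i(\psi\otimes\iota)\big((p_i\otimes1)T_1(x_i\otimes c)\big)=0\qquad\text{for all }c\in A.$$

*Proof.* By bilinearity, we may assume that $x_i=L(w_i,q_i)$. Define linear maps $g_i:A\to\mathbb F$ and $\Gamma_i:A\otimes A\to A$ by
$$g_i(y)=\psi\big(p_iL(w_i,y)\big),\qquad \Gamma_i(c\otimes y)=(\psi\otimes\iota)\big((p_i\otimes1)\,T_1(L(w_i,y)\otimes c)\big).$$
By (L),
$$\Gamma_i\big(T_4(b\otimes y)\big)=g_i(y)b\qquad\text{for all }b,y\in A.\tag{5}$$

Given $b\in A$, write
$$T_4(b\otimes q_i)=\sum_j b_j\otimes q_{ij},\tag{6}$$
using one linearly independent family $(b_j)$ for all $i$. By (L),
$$x_i\otimes b=\sum_j\Delta\big(L(w_i,q_{ij})\big)(1\otimes b_j).$$
Multiply on the left by $\Delta(p_i)$ and apply $\psi\otimes\iota$. Right invariance gives
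$$R(p_i,x_i)b=\sum_j g_i(q_{ij})b_j=(\iota\otimes g_i)T_4(b\otimes q_i).$$
Now apply $\psi$ and sum over $i$. By the hypothesis,
$$\sum_i g_i\big(R(q_i,b)\big)=0\qquad\text{for all }b\in A.\tag{7}$$

Next let $r,c\in A$, and write $T_1(r\otimes c)=\sum_l r_l\otimes c_l$. By (R),
$$c\otimes R(q_i,r)=\sum_l T_4\big(c_l\otimes R(q_i,r_l)\big).$$
Thus (5) and (7) give
$$\sum_i\Gamma_i\big(c\otimes R(q_i,r)\big)=\sum_l\sum_i g_i\big(R(q_i,r_l)\big)c_l=0.\tag{8}$$

Return to (6) and fix $j$. Since $\psi$ is left faithful, there is $r$ with $\psi(b_{j'}r)=\delta_{jj'}$ for all $j'$. Then $R(q_i,br)=q_{ij}$ for every $i$. Applying (8) with $br$ in place of $r$ gives
$$\sum_i\Gamma_i(c\otimes q_{ij})=0\qquad\text{for all }c\text{ and }j.\tag{9}$$

To prove (a), put $c=b_j$ in (9) and sum over $j$. By (6) and (5),
$$0=\sum_i\Gamma_i\big(T_4(b\otimes q_i)\big)=\sum_i g_i(q_i)b=\sum_i\psi(p_ix_i)\,b.$$
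Since $b$ is arbitrary, (a) follows.

To prove (b), take $b=e$ in (6). Then $q_i=\sum_j\varepsilon(b_j)q_{ij}$. So (9) gives $\sum_i\Gamma_i(c\otimes q_i)=0$, which is the assertion. ∎

### Step 4. Counits and surjectivity

By Lemmas 3(b) and 4(a), the formula
$$\varepsilon'(R(p,x))=\psi(px)\qquad(p,x\in A)$$
defines a linear functional on $W$. Extend it to $A$ in any way. For all $r$,
$$\psi_r\big((\iota\otimes\varepsilon')T_4(c\otimes a)\big)=\varepsilon'(R(a,cr))=\psi_r(ac).$$
Left faithfulness gives the first identity below. By symmetry, there is a functional $\varepsilon$ satisfying the second:
$$(\iota\otimes\varepsilon')T_4(c\otimes a)=ac,\qquad(\varepsilon\otimes\iota)T_1(a\otimes b)=ab.\tag{10}$$

Since $\Delta(a)T_1(p\otimes q)=T_1(ap\otimes q)$, it follows that
$$(\varepsilon\otimes\iota)(\Delta(a)z)=a\,(\varepsilon\otimes\iota)(z)\qquad\text{for all }z\in T_1(A\otimes A)=V\otimes A.\tag{11}$$
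The product of $A$ is non-zero, so (10) shows that $\varepsilon$ does not vanish on $V$. Choose $e\in V$ with $\varepsilon(e)=1$. Taking $z=e\otimes d$ in (11) and cancelling $d$, we get
$$(\varepsilon\otimes\iota)T_4(e\otimes a)=a\qquad\text{for all }a\in A.\tag{12}$$

As $T_4(e\otimes a)\in A\otimes W$, this shows that $W=A$. By symmetry, $V=A$. Hence $T_1$ and $T_4$ are surjective. By (12), Lemma 4(b) now applies, with arbitrary $x_i\in A$.

### Step 5. Injectivity

Define a trilinear map $s$ by
$$s(p,x,c)=\sum_j c_j\otimes R(p,x_j),\qquad\text{where }T_1(x\otimes c)=\sum_jx_j\otimes c_j.$$
Its values span $A\otimes A$, because $T_1$ is surjective and $W=A$. By (R),
$$T_4\,s(p,x,c)=c\otimes R(p,x).$$

Let $z\in\ker T_4$. Expanding the third arguments in a basis, write $z=\sum_k\sum_i s(p_{ik},x_{ik},d_k)$ with the $d_k$ linearly independent. Then $\sum_iR(p_{ik},x_{ik})=0$ for each $k$. It is therefore enough to prove that
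$$\sum_iR(p_i,x_i)=0\quad\Longrightarrow\quad\sum_i s(p_i,x_i,c)=0\ \text{ for all }c.$$

Assume the left-hand equation and let $f\in D$. By (4),
$$\sum_iR(f\triangleright p_i,x_i)=f\triangleright\sum_iR(p_i,x_i)=0.$$
By (2), $f(R(p,y))=\psi((f\triangleright p)y)$ for all $p,y$. Hence
$$(\iota\otimes f)\sum_i s(p_i,x_i,c)=\sum_i(\psi\otimes\iota)\big(((f\triangleright p_i)\otimes1)\,T_1(x_i\otimes c)\big),$$
and this is zero by Lemma 4(b). Since $D$ separates points, the implication holds.

Thus $T_4$ is injective, and by symmetry so is $T_1$. Both maps are therefore bijective.

### Step 6. The maps $T_2$ and $T_3$

Van Daele proved over $\mathbb C$ that bijectivity of $T_1$ and $T_4$ makes $(A,\Delta)$ a regular multiplier Hopf algebra [VD24b, Theorem 3.8]. For completeness, here is a short version of his argument, valid over any field.

Formula (11) with $z=c\otimes d$ gives $(\varepsilon_c\otimes\iota)T_1=\varepsilon(c)(\varepsilon\otimes\iota)T_1$. Since $T_1$ is surjective, $\varepsilon$ is multiplicative. In particular $\varepsilon=\varepsilon_e\in D$, and (12) reads $a\triangleleft\varepsilon=a$. By symmetry, $\varepsilon'\in D$ and $\varepsilon'\triangleright a=a$. Then (2) gives $\varepsilon=\varepsilon'$.

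Define left multipliers $S(a)$ and $S'(a)$ by
$$S(a)b=(\varepsilon\otimes\iota)T_1^{-1}(a\otimes b),\qquad S'(a)c=(\iota\otimes\varepsilon)T_4^{-1}(c\otimes a).$$
The elements $S(a)b$ span $A$, and so do the elements $S'(a)c$. Note also that
$$T_1^{-1}(\Delta(p)z)=(p\otimes1)T_1^{-1}(z),\qquad T_4^{-1}(\Delta(p)z)=(1\otimes p)T_4^{-1}(z).$$

Write $a\otimes b=\sum_i\Delta(p_i)(1\otimes q_i)$. Then $S(a)b=\sum_i\varepsilon(p_i)q_i$ and $ac\otimes b=\sum_i\Delta(p_i)(c\otimes q_i)$. Applying $(\varepsilon\otimes\iota)T_1^{-1}$ and $(\iota\otimes\varepsilon)T_4^{-1}$ to the last equation gives
$$S(ac)b=S(c)S(a)b,\qquad S'(b)ac=S'(S(a)b)c.$$
The second identity says that $S'(S(a)b)=S'(b)a\in A$, so $S'(A)=A$. By symmetry, $S(A)=A$.

The first identity and its symmetric version show that $S$ and $S'$ are anti-homomorphisms. Hence $S'(b)S'(S(a))=S'(b)a$ for all $b$, which gives $S'S=\iota$. By symmetry, $SS'=\iota$.

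By (1), $T_4\otimes\iota$ commutes with $\iota\otimes T_1^{-1}$. Evaluate this relation on $c\otimes a\otimes S(b)$ and apply $\iota\otimes\varepsilon\otimes\iota$. With $T_4(c\otimes a)=\sum_kc_k\otimes a_k$, we obtain
$$T_1^{-1}(a\otimes S(b))\,(c\otimes1)=\sum_kc_k\otimes S(a_k)S(b)=(\iota\otimes S)\big((1\otimes b)\Delta(a)(c\otimes1)\big).$$
Therefore
$$T_3=(\iota\otimes S^{-1})\,T_1^{-1}\,(\iota\otimes S),$$
which is a bijection of $A\otimes A$. By symmetry, $T_2$ is one too. So $(A,\Delta)$ is a regular multiplier Hopf algebra.

Finally, suppose that $\Delta$ is regular and a right faithfulness condition holds. Apply the result just proved to $A^{\mathrm{op}}$. This preserves integrals, permutes the canonical maps, and exchanges left with right faithfulness. Theorem A is proved. ∎

## 4. Sharpness

### Proof of Theorem B

Let $E=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Let $B$ be the unital algebra generated by the entries of a $2\times2$ matrix $u=(u_{ij})$, subject to $uEu^{T}=E$. Explicitly, the relations are
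$$u_{i1}u_{j2}=u_{i2}u_{j1}+E_{ij}\qquad(i,j\in\{1,2\}).\tag{13}$$
The formulas $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$ respect the relation $uEu^T=E$, so they make $B$ a bialgebra. Up to conventions, $B$ is the case $q=1$ of the one-sided quantum group of Rodríguez-Romo and Taft [RT]. What is new here is the faithful integral.

**A basis.** Read (13) as rewriting rules from left to right. They decrease the length-lexicographic order in which the generators of column 2 are smaller than those of column 1. Their left sides have no overlaps. By Bergman's diamond lemma [Be], the irreducible words form a basis of $B$. These words are
$$[I,m]=u_{i_12}\cdots u_{i_m2}\,u_{i_{m+1}1}\cdots u_{i_n1},$$
where $I=i_1\cdots i_n$ is a word in $\{1,2\}$ and $0\le m\le n=|I|$. Call $|I|$ the degree of $[I,m]$. By (13),
$$[I,m]\,[I',m']=[II',m+m']+\text{terms of lower degree}.\tag{14}$$
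For words $I,K$ of length $n$, put $u_{I,K}=u_{i_1k_1}\cdots u_{i_nk_n}$. Then
$$\Delta([I,m])=\sum_{|K|=|I|}u_{I,K}\otimes[K,m].\tag{15}$$

**$B$ is not Hopf.** The matrix $v=Eu^TE^{-1}$ satisfies $uv=1$. If also $vu=1$, then $u^TE^{-1}u=E^{-1}$. The $(1,1)$ entry of this equation gives $u_{11}u_{21}=u_{21}u_{11}$. This is false, because these are distinct basis words.

So $1-vu$ has a non-zero column $b=(b_1,b_2)^T$, and $ub=0$. Then
$$T_1\Big(\sum_ju_{1j}\otimes b_j\Big)=\sum_ku_{1k}\otimes(ub)_k=0.$$
Thus $T_1$ is not injective, and $B$ is neither a Hopf algebra nor a multiplier Hopf algebra.

**Left invariant functionals.** Define a function $\nu$ on words by $\nu(\emptyset)=1$, $\nu(1)=\nu(2)=0$ and $\nu(iIj)=E_{ij}\nu(I)$. Induction on the length, using $uEu^T=E$, gives
$$\sum_Ku_{I,K}\,\nu(K)=\nu(I)1.$$
By (15), the functional
$$\varphi([I,m])=\lambda_{|I|,m}\,\nu(I)$$
is therefore left invariant for *every* choice of scalars $\lambda_{n,m}$.

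**A faithful choice.** First suppose that $\mathbb F$ is a prime field, so that $B$ is countable. For each $p\ne0$ there are two requirements: $\varphi(pB)\neq0$ and $\varphi(Bp)\ne0$. List all these requirements in a sequence. We satisfy them one at a time, starting from $\lambda_{0,0}=1$.

Suppose the scalars $\lambda_{n,m}$ have been fixed exactly for $n\le N$, and the next requirement concerns $p$. Write the top-degree part of $p$ as
$$\sum_{|I|=r}\sum_m\alpha_{I,m}[I,m],$$
and choose $I_0,m_0$ with $\alpha_{I_0,m_0}\neq0$. Let $I_0^*$ be the reverse of $I_0$ with the letters 1 and 2 exchanged. Choose $l$ with $2l>N$, let $K$ be the word $1^l2^l$, and put $n=2r+2l$. For every word $I$ of length $r$,
$$\nu(IKI_0^*)=\pm\delta_{I,I_0},\qquad\nu(I_0^*KI)=\pm\delta_{I,I_0}.$$

For the requirement $\varphi(pB)\ne0$, take $q=[KI_0^*,0]$. By (14),
$$\varphi(pq)=\pm\sum_m\alpha_{I_0,m}\lambda_{n,m}+\big(\text{a linear combination of the }\lambda_{n',m'}\text{ with }n'<n\big).$$
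Set every scalar of degree at most $n$ that is not yet fixed equal to zero, except $\lambda_{n,m_0}$. Then choose $\lambda_{n,m_0}$ so that $\varphi(pq)=1$. Later choices involve only degrees above $n$, so they do not change this value.

For the requirement $\varphi(Bp)\ne0$, do the same with $q=[I_0^*K,0]$ and the product $qp$. The resulting $\varphi$ is a faithful left integral with $\varphi(1)=1$.

For a general field, extend scalars from its prime field. The form $\varphi(pq)$ remains non-degenerate on both sides, as one sees by expanding in a basis of the field extension. ∎

By Theorem A, the bialgebra $B$ has no right integral.

**Remark.** The faithfulness hypothesis of Theorem A cannot be weakened to "$\theta(AaA)=0$ implies $a=0$". Consider the bialgebra of the monoid $\langle x,y\mid xy=1\rangle$, which has basis $y^ix^j$. The coefficient of $1$ is a left and right integral $\theta$. Given $a\ne0$, choose $y^ix^j$ in its support with $i$ minimal. Then $\theta(x^iay^j)$ is the coefficient of $y^ix^j$ in $a$, so it is non-zero. But there is no antipode, because the group-like element $x$ is not invertible.

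## 5. Proofs of Theorems C and D

Write $T=T_1$. We use the standard pentagon identity
$$T_{23}T_{12}=T_{12}T_{13}T_{23},\tag{16}$$
where the subscripts indicate the tensor factors on which $T$ acts. To check it, apply both sides to $a\otimes b\otimes d$ and multiply on the right by $c\otimes1\otimes1$. By (1), both results equal $\sum_kc_k\otimes\Delta(a_k)T(b\otimes d)$, where $T_4(c\otimes a)=\sum_kc_k\otimes a_k$.

### Proof of Theorem C

Let $\varphi$ be the faithful left integral. The statement about $T_1$ in Lemma 3(a) uses only $\varphi$, so $T(A\otimes A)=V\otimes A$. Since the left leg of $\Delta$ is $A$, the map $T$ is surjective.

By (3), the functional $x\mapsto\varphi(f\triangleright x)$ is left invariant for each $f\in D$. It is therefore a multiple of $\varphi$. Choose $x_0$ with $\varphi(x_0)=1$, and put $\delta=(\varphi\otimes\iota)\Delta(x_0)$. This lies in $M(A)$ because $\Delta$ is regular. Taking $f=\omega_d$ for all $\omega$, we obtain
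$$(\varphi\otimes\iota)T(x\otimes d)=\varphi(x)\,\delta d\qquad\text{for all }x,d\in A.\tag{17}$$
Since $T$ is surjective, $\delta A=A$.

Apply (16) to $x_0\otimes y\otimes d$, and then apply $\varphi\otimes\iota\otimes\iota$. By (17),
$$T(\delta y\otimes d)=(\delta\otimes\delta)T(y\otimes d).$$
Multiplying on the left by $\Delta(x)$ and using the surjectivity of $T$, we get $\Delta(x\delta)=\Delta(x)(\delta\otimes\delta)$.

Put $\psi(x)=\varphi(x\delta)$. This functional is non-zero, because $\delta\ne0$ and $\varphi$ is right faithful. By (17),
$$(\psi\otimes\iota)T(x\otimes\delta d)=(\varphi\otimes\iota)T(x\delta\otimes d)=\psi(x)\,\delta d.$$
Since $\delta A=A$, the functional $\psi$ is a right integral, and Theorem A applies. ∎

### Proof of Theorem D

Let $h$ be the faithful left cointegral, so that $D\triangleright h=A=h\triangleleft D$. The first two steps adapt [VDW, 4.2, 4.3 and 4.7].

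**The hypotheses are symmetric.** For $f\in D$ we have
$$(a\triangleleft f)h=(f\otimes\iota)T(a\otimes h)=f(a)h.$$
Since $h\triangleleft D=A$, there is a functional $\varepsilon$ with $xh=\varepsilon(x)h$ for all $x$, and it satisfies $\varepsilon(a\triangleleft f)=f(a)$. It belongs to $D$, because $\varepsilon=\omega_h$ whenever $\omega(h)=1$.

For $f,g\in D$, formulas (2) and (4) give
$$g\big((h\triangleleft f)\triangleleft\varepsilon\big)=\varepsilon\big((g\triangleright h)\triangleleft f\big)=f(g\triangleright h)=g(h\triangleleft f).$$
Hence $a\triangleleft\varepsilon=a$ for all $a$. It follows that
$$\Delta(a)(h\otimes d)=h\otimes(a\triangleleft\varepsilon)d=h\otimes ad.\tag{18}$$
So $h$ is also a faithful left cointegral for the flipped coproduct.

**$T$ is surjective.** Since $T(a\otimes h)=a\otimes h$, formula (16) gives
$$a\otimes T(h\otimes d)=T_{12}T_{13}T_{23}(a\otimes h\otimes d).$$
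Applying $\omega$ to the third leg shows that $a\otimes(\omega_d\triangleright h)$ lies in the range of $T$. These elements span $A\otimes A$.

**Integrals exist.** Define $\psi$ on $A=D\triangleright h$ by
$$\psi(f\triangleright h)=\sum_i\omega_i(d_i)\qquad\text{for }f=\sum_i\omega_i(\cdot\,d_i).$$
To see that this is well defined, suppose $f\triangleright h=0$. By (2), $f$ vanishes on $h\triangleleft D=A$. If $e$ is a left local unit for the $d_i$, then $\sum_i\omega_i(d_i)=f(e)=0$, as required.

By construction, $(\psi\otimes\iota)T(h\otimes d)=d$ for all $d$. Taking $d=h$ gives $\psi(h)=1$.

Apply (16) to $h\otimes z$ with $z\in A\otimes A$, and then apply $\psi\otimes\iota\otimes\iota$. This gives
$$Tz=(\psi\otimes\iota\otimes\iota)\,T_{12}T_{13}(h\otimes Tz).$$
Since $T$ is surjective, we may replace $Tz$ by any $b\otimes d$. Applying $\omega$ to the last leg, we obtain
$$(\psi\otimes\iota)T\big((\omega_d\triangleright h)\otimes b\big)=\omega(d)b=\psi(\omega_d\triangleright h)\,b.$$
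Thus $\psi$ is a right integral. By symmetry, there is also a left integral.

**$\psi$ is left faithful.** Suppose $\psi(aA)=0$. By right invariance, $(\psi\otimes\iota)(\Delta(a)z)=0$ for all $z\in T(A\otimes A)=A\otimes A$. Taking $z=h\otimes d$ and using (18), we get $ad=0$ for all $d$. Hence $a=0$, and Theorem A applies. ∎
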